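\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\col}{Col}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}

\title{The extent of the Singular Global Chang's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We refute the Singular Global Chang's Conjecture of Eskew and Hayut in ZFC, showing that it has a counterexample at or below $\beth_{\omega_1\cdot 2}$. We also prove that for every countable ordinal $\alpha$ it is consistent, relative to large cardinals, that the conjecture holds up to $\aleph_\alpha$. The previous bound was $\aleph_{\omega^\omega}$.
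\end{abstract}
\maketitle

\section{Introduction}

For infinite cardinals $\rho<\lambda$, the instance $(\lambda^+,\lambda)\chang(\rho^+,\rho)$ of Chang's Conjecture asserts that each structure on $\lambda^+$ in a countable language has an elementary substructure of size $\rho^+$ that meets $\lambda$ in a set of size $\rho$. We will use the following standard reformulations.

\begin{fact}\label{forms}
For infinite cardinals $\rho<\lambda$, the following are equivalent:
\begin{enumerate}
\item $(\lambda^+,\lambda)\chang(\rho^+,\rho)$.
\item For every $f:[\lambda^+]^{<\omega}\to\lambda$, there is $Y\subseteq\lambda^+$ of order type $\rho^+$ such that $f$ takes at most $\rho$ values on $[Y]^{<\omega}$.
\item For all large regular $\chi$ and all $z\in H_\chi$, there is $M\prec H_\chi$ with $z,\lambda\in M$, $|M\cap\lambda^+|=\rho^+$, and $|M\cap\lambda|=\rho$.
\end{enumerate}
\end{fact}

If $M$ is as in (3), then $|M\cap Z|\leq\rho$ for each $Z\in M$ of size at most $\lambda$. Hence $\ot(M\cap\lambda^+)=\rho^+$, and in (2) one may treat countably many functions at once.

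Levinski, Magidor and Shelah \cite{LMS} proved that $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$ is consistent relative to large cardinals. Eskew and Hayut \cite{EH18,EH21} studied how many instances can hold together. They showed that one cannot have $(\lambda^+,\lambda)\chang(\rho^+,\rho)$ for all $\rho<\lambda$ with $\cf(\rho)\leq\cf(\lambda)$. Their proof uses an instance in which $\lambda$ is regular and $\rho$ is singular. The restrictions coming from PCF theory (see \cite{EH21,LL}) also involve cardinals of different cofinalities. This left room for the following principle, introduced in \cite{EH21}.

\begin{definition}[Singular Global Chang's Conjecture]
$\mathrm{SGCC}$ is the statement that $(\lambda^+,\lambda)\chang(\rho^+,\rho)$ whenever $\rho<\lambda$ are infinite cardinals and $\cf(\rho)=\cf(\lambda)$. It holds \emph{up to $\kappa$} if this is true for all $\lambda\leq\kappa$.
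\end{definition}

The main theorem of \cite{EH21} gives a model in which SGCC holds below $\aleph_{\omega^\omega}$, starting from a cardinal $\kappa$ that is both $\kappa^{+\omega+1}$-supercompact and Woodin for supercompactness. In Theorem \ref{positive} we replace $\omega^\omega$ by an arbitrary countable ordinal, starting only from GCH and a $\kappa^{+\omega+1}$-supercompact $\kappa$.

The full conjecture, however, is false. By Theorem \ref{negative}, the single instance
\[(\beth_{\omega_1\cdot2}^+,\beth_{\omega_1\cdot2})\chang(\beth_{\omega_1}^+,\beth_{\omega_1})\]
implies that there is a club in $\beth_{\omega_1\cdot2}$ containing no $\nu$ of countable cofinality with
\[(\nu^{+\omega+1},\nu^{+\omega})\chang(\nu^+,\nu)\chang(\aleph_1,\aleph_0).\]
The argument needs an instance of uncountable cofinality, so it does not settle the question from \cite{EH21} about countable cofinality alone.

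Section \ref{section:limitation} contains the refutation of SGCC, and uses no forcing. In Section \ref{section:forcing} we develop a version of Gitik--Sharon forcing in which Prikry-type forcings are placed between the Prikry points. Section \ref{section:model} applies it recursively to obtain the consistency result. Section \ref{section:open} lists what remains open.

\section{Limitations on the Singular Global Chang's Conjecture}\label{section:limitation}

We write $<^*$ for domination modulo finite sets, and ``almost all'' means ``all but finitely many.'' An \emph{exact upper bound} of a $<^*$-increasing sequence $\vec f$ of functions from $\omega$ to the ordinals is a $<^*$-upper bound $h$ such that each $u<^*h$ is $<^*$ some member of $\vec f$. The only result we need from PCF theory is due to Shelah (see \cite[Lemma 24.10]{Jech}).

\begin{fact}\label{eub}
A $<^*$-increasing sequence of functions from $\omega$ to the ordinals, whose length is a regular cardinal greater than $2^{\aleph_0}$, has an exact upper bound.
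\end{fact}

We first deal with cardinal arithmetic. The next lemma is a form of Shelah's result that a failure of the Singular Cardinals Hypothesis yields incompactness (see \cite{CFM}). We include a direct proof.

\begin{lemma}\label{sch}
Suppose $\nu>\omega$ is a strong limit cardinal of cofinality $\omega$ and $(\nu^+,\nu)\chang(\aleph_1,\aleph_0)$. Then $2^\nu=\nu^+$.
\end{lemma}

\begin{proof}
Suppose that $\nu^{\aleph_0}=2^\nu>\nu^+$. Write each $\delta<\nu^+$ as $\bigcup_n P_n(\delta)$, with $|P_n(\delta)|<\nu$. By recursion on $\alpha<\nu^+$, choose a countable $a_\alpha\subseteq\nu$ that is contained in none of the sets $\bigcup\{a_\beta:\beta\in P_n(\delta)\cap\alpha\}$, for $\delta<\nu^+$ and $n<\omega$. This is possible, since each of these sets has fewer than $\nu$ countable subsets.

Let $M\prec H_\chi$ contain the sequence, with $|M\cap\nu^+|=\aleph_1$ and $M\cap\nu$ countable. Take $\delta<\nu^+$ above $M\cap\nu^+$, and $n$ such that $M\cap P_n(\delta)$ is uncountable. For $\alpha\in M\cap P_n(\delta)$, the set $a_\alpha\subseteq M\cap\nu$ has an element belonging to no earlier such set. So $M\cap\nu$ is uncountable, a contradiction.
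\end{proof}

The following property is what links the instances of countable and uncountable cofinality.

\begin{definition}
A singular cardinal $\nu$ of cofinality $\omega$ is \emph{compressible} if there are infinite regular cardinals $c_n<\nu$ with supremum $\nu$, and functions $g_\xi,k_\xi$ on $\omega$ for $\xi<\nu^+$, such that, putting $w_n=\max_{m\leq n}c_m$:
\begin{enumerate}
\item $\{g_\xi:\xi<\nu^+\}$ is a cofinal subset of $(\prod_n c_n,<^*)$.
\item $k_\xi(n)\subseteq w_n$ for all $\xi$ and $n$.
\item For every $\eta<\nu^+$ there is $t:\eta\to\omega$ such that for $\xi,\xi'<\eta$ and $n\geq t(\xi),t(\xi')$,
\[k_\xi(n)=k_{\xi'}(n)\ \Longrightarrow\ g_\xi(n+1)=g_{\xi'}(n+1).\]
\end{enumerate}
\end{definition}

The point is that there are only $2^{w_n}$ possible codes $k_\xi(n)$, however large $c_{n+1}$ may be.

\begin{lemma}\label{local}
Suppose $\nu$ is a strong limit cardinal of cofinality $\omega$ which is a limit of singular cardinals, and $2^\nu=\nu^+$. If $(\nu^{+\omega+1},\nu^{+\omega})\chang(\nu^+,\nu)$, then $\nu$ is compressible.
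\end{lemma}

The proof uses two ideas of Shelah. One is the disjointification of almost disjoint families, which is also used in \cite[Section 2]{EH21}. The other is that a sufficiently closed subset of $\aleph_\omega$ can be recovered from its characteristic function (see \cite{AM}).

\begin{proof}
Let $\Lambda=\nu^{+\omega}$ and $\Lambda_n=\nu^{+n+1}$. For each $n$, fix unbounded sets $a^n_\xi\subseteq\Lambda_n$, for $\xi<\Lambda_{n+1}$, with pairwise bounded intersections. Since $\Lambda_n$ is regular, for each $\zeta<\Lambda_{n+1}$ we can choose ordinals $e_n(\xi,\zeta)\in a^n_\xi$, for $\xi<\zeta$, so that the sets $a^n_\xi\setminus e_n(\xi,\zeta)$ are pairwise disjoint. Then $e_n(\cdot,\zeta)$ is injective, and for distinct $\xi,\xi'<\zeta$,
\begin{equation}\label{separate}
\max\{e_n(\xi,\zeta),e_n(\xi',\zeta)\}\in a^n_\xi\mathbin{\triangle}a^n_{\xi'}.
\end{equation}

For $Z\subseteq\Lambda$, let $\cl(Z)$ be the closure of $Z$ under all the functions $e_n$ and under suprema of $\omega$-sequences bounded in $\Lambda$. The closure is reached in $\omega_1$ steps, and an infinite set of ordinals has no more limit points than elements. Thus $|\cl(Z)|\leq|Z|+\aleph_1$.

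Write each $\beta<\Lambda^+$ as an increasing union $\bigcup_n P_n(\beta)$, with $|P_n(\beta)|\leq\Lambda_n$. We define $f_\beta\in\prod_n\Lambda_n$ by recursion on $\beta<\Lambda^+$. Using the notation $H(B)=\cl(\bigcup_{\alpha\in B}\ran f_\alpha)$, let $f_\beta(0)=0$ and
\begin{equation}\label{deff}
f_\beta(n+1)=\sup\bigl(H(P_n(\beta))\cap\Lambda_{n+1}\bigr)+1.
\end{equation}
This sequence is $<^*$-increasing.

Let $M\prec H_\chi$ contain $\nu$ and all of the above sequences, with $|M\cap\Lambda|=\nu$, and with $I=M\cap\Lambda^+$ of order type $\nu^+$. By Fact \ref{eub}, $\la f_\alpha:\alpha\in I\ra$ has an exact upper bound $h$. By exactness, $h(n)$ is a limit ordinal and $h(n)\leq\Lambda_n$ for almost all $n$. Since the $f_\alpha$ with $\alpha\in I$ take values in $M$, exactness also shows that $M\cap h(n)$ is cofinal in $h(n)$ for almost all $n$. For such $n$ we have $\cf(h(n))<\nu$, as $\nu$ is singular. After changing finitely many values of $h$ to $\omega$, we may assume that for every $n$, $h(n)\leq\Lambda_n$ is a limit ordinal of cofinality $c_n<\nu$.

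Fix a club $C_n\subseteq h(n)$ of order type $c_n$. We have $\sup_n c_n=\nu$. Otherwise $|\prod_n C_n|<\nu$, so a single $f_\alpha$ with $\alpha\in I$ would dominate this product, contrary to $f_\alpha<^*h$. Let $w_n=\max_{m\leq n}c_m$.

\begin{claim}\label{cover}
If $D\subseteq I$ is unbounded in $I$, then there is $B\in M$ such that $B\subseteq\Lambda^+$, $|B|<\nu$, and $|B\cap D|>2^{\aleph_0}$.
\end{claim}

\begin{proof}
Let $\tau=(2^{\aleph_0})^+$. By the assumptions on $\nu$, $\tau^{+\omega+1}<\nu$. Take $\beta\in I$ with $|D\cap\beta|=\nu$. Some $P_n(\beta)$ contains at least $\tau^{+\omega+1}$ elements of $D$. So for some $l<\omega$, there is a subset $B\in M$ of $\Lambda^+$ with
\[|B|\leq\nu^{+l}\quad\text{and}\quad|B\cap D|\geq\tau^{+l}.\]
If $l>0$, take in $M$ a well-order of $B$ of type at most $\nu^{+l}$. Some element of $B\cap D$ has at least $\tau^{+(l-1)}$ predecessors in $B\cap D$. This element is in $M$, so the initial segment of $B$ that it determines is a witness for $l-1$. Thus we may take $l=0$. Now write $B$, in $M$, as a countable union of sets of size less than $\nu$. One of them contains $\tau$ elements of $D$.
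\end{proof}

Since $2^\nu=\nu^+$, we have $\Lambda_m^\nu=\Lambda_m$ for each $m$. So $M$ has at most $\nu$ elements that are bounded subsets of $\Lambda$ of size less than $\nu$. List them as $\la b_i:i<\nu\ra$, and let
\[y_n=\bigcup\{b_i: i<w_n\text{ and }|b_i|\leq w_n\}.\]
Let $x_n$ be the least superset of $y_n$ such that
\begin{equation}\label{defx}
\text{if } l<n,\ \xi<\zeta\in C_{l+1},\text{ and } e_l(\xi,\zeta)\in x_n,\text{ then }\xi\in x_n.
\end{equation}
This is the closure of $y_n$ under at most $w_n$ partial functions, so $|x_n|\leq w_n$. The next claim says that the $x_n$ behave somewhat like a diagonal Prikry sequence (compare \cite{LH}).

\begin{claim}\label{capture}
If $\alpha,\beta\in I$, then $H(\{\alpha,\beta\})\cap\Lambda_n\subseteq x_n$ for almost all $n$.
\end{claim}

\begin{proof}
By exactness, there is an unbounded $D\subseteq I$, lying above $\alpha$ and $\beta$, such that for $\delta<\delta'$ in $D$, the club $C_n$ meets the interval $(f_\delta(n),f_{\delta'}(n))$ for almost all $n$. Let $B$ be given by Claim \ref{cover}. We may assume $\alpha,\beta\in B$. By the Erd\H{o}s--Rado Theorem, there are $m<\omega$ and an increasing sequence $\la\delta_i:i<\omega_1\ra$ in $B\cap D$ such that for all $i<i'$:
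\begin{itemize}
\item $\alpha,\beta,\delta_i\in P_m(\delta_{i'})$;
\item $C_n$ meets $(f_{\delta_i}(n),f_{\delta_{i'}}(n))$ for all $n>m$.
\end{itemize}
For $0<i<\omega_1$, let $Z_i=H(\{\alpha,\beta\}\cup\{\delta_{i'}:i'<i\})$, and let $Z=\bigcup_i Z_i$. Then $Z\subseteq H(B)$, and $Z$ is closed under the functions $e_l$.

Suppose $n>m$ and $\xi\in Z_i\cap\Lambda_n$. By (\ref{deff}), $\xi<f_{\delta_i}(n)$. The ordinal $\zeta=\sup_{l<\omega}f_{\delta_{i+l}}(n)$ belongs to $Z_{i+\omega}$. It is a limit of elements of $C_n$ and lies below an element of $C_n$, so $\zeta\in C_n$. Thus for $n>m$, each element of $Z\cap\Lambda_n$ is below an element of $Z\cap C_n$.

The set $H(B)\cap\Lambda_m$ is one of the $b_i$. So for all large $n\geq m$, we have $Z\cap\Lambda_m\subseteq x_n$. Fix such an $n$. Suppose $m\leq l<n$ and $Z\cap\Lambda_l\subseteq x_n$. Given $\xi\in Z\cap\Lambda_{l+1}$, take $\zeta\in Z\cap C_{l+1}$ above $\xi$. Then $e_l(\xi,\zeta)\in Z\cap\Lambda_l\subseteq x_n$, so $\xi\in x_n$ by (\ref{defx}). By induction on $l$, $Z\cap\Lambda_n\subseteq x_n$.
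\end{proof}

We now define the witnesses to compressibility, indexed by $I$ in place of $\nu^+$. For $\alpha\in I$, let $g_\alpha(n)=\ot(C_n\cap f_\alpha(n))$ if $f_\alpha(n)<h(n)$, and $g_\alpha(n)=0$ otherwise. These functions are cofinal in $\prod_n c_n$ by exactness. Let
\[k_\alpha(n)=a^n_{f_\alpha(n+1)}\cap x_n,\]
which we regard as a subset of $w_n$ via a fixed injection of $x_n$ into $w_n$.

To check clause (3), fix $\beta\in I$. For $\alpha\in I\cap\beta$, Claim \ref{capture} gives $t(\alpha)<\omega$ such that for all $n\geq t(\alpha)$,
\[f_\alpha(n+1)<f_\beta(n+1)\quad\text{and}\quad e_n(f_\alpha(n+1),f_\beta(n+1))\in x_n.\]
Suppose $n\geq t(\alpha),t(\alpha')$ and $g_\alpha(n+1)\neq g_{\alpha'}(n+1)$. Then $f_\alpha(n+1)\neq f_{\alpha'}(n+1)$, and (\ref{separate}), applied with $\zeta=f_\beta(n+1)$, shows that $k_\alpha(n)\neq k_{\alpha'}(n)$.
\end{proof}

On a stationary set of compressible cardinals, the jump from $w_n$ to $c_{n+1}$ cannot be bounded in terms of $w_n$. We use this to separate many functions by codes of bounded size.

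\begin{lemma}\label{global}
Suppose $\lambda$ is a singular strong limit cardinal of uncountable cofinality $\theta$, that $2^\theta\leq\rho=\rho^{<\theta}<\lambda$, and that $(\lambda^+,\lambda)\chang(\rho^+,\rho)$. Then the set of compressible cardinals is nonstationary in $\lambda$.
\end{lemma}

\begin{proof}
Let $\la\nu_i:i<\theta\ra$ be a continuous increasing sequence of cardinals cofinal in $\lambda$, with $\nu_0>\rho$. Suppose that the set $S$ of those $i$ for which $\nu_i$ is compressible is stationary in $\theta$. For $i\in S$, fix witnesses $c^i_n,w^i_n,g^i_\xi,k^i_\xi$.

By recursion on $\alpha<\lambda^+$, we choose $F_\alpha\in\prod_{i\in S}\nu_i^+$ and $m_\alpha:S\to\omega$. Writing $G_\alpha(i,n)=g^i_{F_\alpha(i)}(n)$, we require that for every $\alpha'<\alpha$ there be $\sigma<\lambda$ such that
\begin{equation}\label{increasing}
G_{\alpha'}(i,n)<G_\alpha(i,n)\quad\text{whenever } n\geq m_\alpha(i)\text{ and } c^i_n>\sigma.
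\end{equation}
At stage $\alpha$, fix an injection $b:\alpha\to\lambda$. Let $\sigma^i_n=\sup\{\nu_j:\nu_j<c^i_n\}$. Since $c^i_n$ is regular and $\nu_0>\theta$, we have $\sigma^i_n<c^i_n$. Hence
\[u^i(n)=\sup\{G_{\alpha'}(i,n):b(\alpha')<\sigma^i_n\}<c^i_n.\]
Choose $F_\alpha(i)$ and $m_\alpha(i)$ so that $G_\alpha(i,n)>u^i(n)$ for $n\geq m_\alpha(i)$. Then (\ref{increasing}) holds with $\sigma=\nu_j$, for any $j$ such that $\nu_j>b(\alpha')$.

Let $M\prec H_\chi$ contain all of these sequences, with $|M\cap\lambda^+|=\rho^+$ and $|M\cap\lambda|=\rho$. Since $\lambda^\theta>\lambda$, there are at least $\rho^+$ functions from $\theta$ to $\lambda$ in $M$. They restrict to distinct functions from $M\cap\theta$ to $M\cap\lambda$. As $\rho^{<\theta}=\rho$, it follows that $M\cap\theta$ is unbounded in $\theta$.

For $i\in S$, let $\eta_i<\nu_i^+$ be above $F_\alpha(i)$ for all $\alpha\in M\cap\lambda^+$, and let $t_i:\eta_i\to\omega$ be as in the definition of compressibility. Since $2^\theta\leq\rho$, there are $E\subseteq M\cap\lambda^+$ of size $\rho^+$ and $m:S\to\omega$ such that
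\[m(i)=\max\{m_\alpha(i),t_i(F_\alpha(i))\}\quad\text{for all }\alpha\in E\text{ and } i\in S.\]
For $j<\theta$, let $K_j=\{(i,n)\in S\times\omega:n\geq m(i)\text{ and } w^i_n<\nu_j\}$.

We claim that for some $j<\theta$,
\begin{equation}\label{unbounded}
\sup\{c^i_{n+1}:(i,n)\in K_j\}=\lambda.
\end{equation}
If not, there is $r:\theta\to\theta$ such that $c^i_{n+1}<\nu_{r(j)}$ whenever $(i,n)\in K_j$. Let $C$ be the club of limit ordinals closed under $r$, and let $i\in S$ be a limit point of $C$. Take $j\in C\cap i$ with $w^i_{m(i)}<\nu_j$. If $n\geq m(i)$ and $w^i_n<\nu_j$, then $(i,n)\in K_{j'}$ for some $j'<j$, and so $w^i_{n+1}<\nu_j$. By induction, $\nu_i=\sup_n w^i_n\leq\nu_j$, which is absurd.

The sets $K_j$ increase with $j$, so we may fix $j\in M$ satisfying (\ref{unbounded}). The function
\[\alpha\longmapsto\la k^i_{F_\alpha(i)}(n): i\in S,\ n<\omega,\ w^i_n<\nu_j\ra\]
belongs to $M$, and its range has size at most $2^{\nu_j}<\lambda$. So it takes at most $\rho$ values on $E$, and some $\alpha'<\alpha$ in $E$ receive the same value. By the choice of $t_i$ and $m$, we have $G_{\alpha'}(i,n+1)=G_\alpha(i,n+1)$ for all $(i,n)\in K_j$. In view of (\ref{unbounded}), this contradicts (\ref{increasing}).
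\end{proof}

If $\lambda$ is a strong limit cardinal of uncountable cofinality, then the strong limit cardinals that are limits of singular cardinals form a club in $\lambda$. So Lemmas \ref{sch}, \ref{local} and \ref{global} yield:

\begin{theorem}\label{negative}
Suppose $\lambda$ is a singular strong limit cardinal of uncountable cofinality $\theta$, that $2^\theta\leq\rho=\rho^{<\theta}<\lambda$, and that $(\lambda^+,\lambda)\chang(\rho^+,\rho)$. Then there is a club $C\subseteq\lambda$ of cardinals such that for every $\nu\in C$ of cofinality $\omega$, if $2^\nu=\nu^+$ or $(\nu^+,\nu)\chang(\aleph_1,\aleph_0)$, then
\[(\nu^{+\omega+1},\nu^{+\omega})\not\chang(\nu^+,\nu).\]
\end{theorem}

\begin{corollary}\label{refutation}
$\mathrm{SGCC}$ is false. In fact, it does not hold up to $\beth_{\omega_1\cdot2}$.
\end{corollary}

\begin{proof}
Suppose it does. Then Theorem \ref{negative} applies to $\lambda=\beth_{\omega_1\cdot2}$ and $\rho=\beth_{\omega_1}$, with $\theta=\omega_1$. Take an uncountable $\nu\in C$ of cofinality $\omega$. The cardinals $\aleph_0<\nu<\nu^{+\omega}$ are below $\lambda$ and have the same cofinality, a contradiction.
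\end{proof}

\section{Gitik--Sharon forcing with interleaved Prikry-type forcings}\label{section:forcing}

In this section we assume GCH. Here and in the next section, expressions such as $\beta^{+\omega}$ are computed in the ground model.

Following \cite{Gitik}, $\la\mathbb P,\leq,\leq^*\ra$ is of \emph{Prikry type} if $\leq^*$ is a partial order contained in $\leq$, and for each sentence of the forcing language, every condition has a $\leq^*$-extension deciding it. It is \emph{weakly $\mu$-closed} if $\leq^*$-descending sequences of length less than $\mu$ have $\leq^*$-lower bounds. Levy collapses are of Prikry type with ${\leq^*}={\leq}$. In products, both orders are defined coordinatewise.

\begin{lemma}\label{product}
Suppose $\tau$ is infinite, $|\mathbb S|\leq\tau$, and $\mathbb Q$ is a weakly $\tau^+$-closed forcing of Prikry type.
\begin{enumerate}
\item $V^{\mathbb S\times\mathbb Q}$ and $V^{\mathbb S}$ have the same subsets of $\tau$.
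\item If $\mathbb S$ is of Prikry type, then so is $\mathbb S\times\mathbb Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $\tau$ sentences can be decided by one $\leq^*$-extension in $\mathbb Q$. So $\mathbb Q$ adds no subsets of $\mathbb S\times\tau$, which gives (1). For (2), let $(s,q)$ and $\varphi$ be given. Find $q^*\leq^*q$ deciding ``$s'\Vdash_{\mathbb S}\varphi$'' for every $s'\in\mathbb S$. Then find $s^*\leq^*s$ deciding whether the $\mathbb S$-generic filter meets $\{s':(s',q^*)\Vdash\varphi\}$. The pair $(s^*,q^*)$ decides $\varphi$.
\end{proof}

The forcing below is based on the diagonal forcing of Gitik and Sharon \cite{GS}. The idea of using that forcing, with guiding generics, to move instances of Chang's Conjecture to other singular cardinals is from \cite{EH21}. The higher-order forcings of \cite{EH21} singularize the Prikry points themselves, which requires measures on larger and larger sets. We will instead singularize cardinals lying strictly between the Prikry points, so that measures on the sets $\p_\beta(\beta^{+n})$ always suffice.

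Let $\beta$ be $\beta^{+n}$-supercompact for all $n<\omega$, and let $\mu<\beta$ be an infinite successor cardinal. Suppose that for each $n\geq1$ and each inaccessible $\delta\in(\mu,\beta)$, we are given:
\begin{itemize}
\item a weakly $\delta^{+n+1}$-closed forcing $\mathbb B_n(\delta)\in V_\beta$ of Prikry type;
\item a successor cardinal $\sigma_n(\delta)<\beta$ with $\sigma_n(\delta)\geq\delta^{+n+1}$ and $\sigma_n(\delta)>|\mathbb B_n(\delta)|$.
\end{itemize}
Put $\mathbb R_n(\delta)=\mathbb B_n(\delta)\times\col(\sigma_n(\delta),{<}\beta)$.

For $n\geq1$, let $U_n$ be a normal fine measure on $\p_\beta(\beta^{+n})$, with ultrapower embedding $j_n:V\to M_n$. It concentrates on the set $X_n$ of those $x$ for which $\kappa_x=x\cap\beta$ is an inaccessible cardinal above $\mu$. Since $M_n$ is closed under $\beta^{+n}$-sequences, $j_n(\mathbb R_n)(\beta)$ is weakly $\beta^{+n+1}$-closed in $V$. It has at most $|j_n(\beta^+)|=\beta^{+n+1}$ subsets in $M_n$. So we may fix a $\leq^*$-descending sequence $K_n$ of length $\beta^{+n+1}$ in $j_n(\mathbb R_n)(\beta)$ that meets every $\leq^*$-dense subset belonging to $M_n$.

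Let $\mathcal F_n$ be the set of functions $F$ such that $\dom F\subseteq X_n$, $\dom F\in U_n$, $F(x)\in\mathbb R_n(\kappa_x)$ for all $x\in\dom F$, and $[F]_{U_n}$ is a term of $K_n$. Put $F'\leq F$ if $\dom F'\subseteq\dom F$ and $F'(x)\leq^*F(x)$ for all $x\in\dom F'$. Any fewer than $\beta$ members of $\mathcal F_n$ have a common lower bound.

A \emph{stem of length $l$} will be a sequence
\[s=\la r_0,x_1,r_1,\dots,x_l,r_l\ra.\]
Given such a sequence, we write $\kappa_i=\kappa_{x_i}$, $\mathbb B_i=\mathbb B_i(\kappa_i)$ and $\sigma_i=\sigma_i(\kappa_i)$ for $1\leq i\leq l$. We also let $x_0=\emptyset$, $\sigma_0=\mu$, and let $\mathbb B_0$ be trivial. For $n>l$ and $x\in X_n$, let $s\prec x$ mean that
\[x_l\subseteq x,\qquad|x_l|<\kappa_x,\qquad\text{and}\qquad\mathbb B_l,\sigma_l,r_l\in V_{\kappa_x}.\]
The stems of length $0$ are the sequences $\la r_0\ra$ with $r_0\in\col(\mu,{<}\beta)$. The stems of length $l+1$ are the sequences $s^\frown\la x,r\ra$, where $s$ is a stem of length $l$, $s\prec x\in X_{l+1}$, and $r\in\mathbb R_{l+1}(\kappa_x)$. The stems with given points $x_1,\dots,x_l$ form the product
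\begin{equation}\label{stems}
\prod_{i<l}\bigl(\mathbb B_i\times\col(\sigma_i,{<}\kappa_{i+1})\bigr)\times\mathbb B_l\times\col(\sigma_l,{<}\beta),
\end{equation}
and we order them accordingly. By Lemma \ref{product}, this product is of Prikry type. For a stem $t$ of length at least $l$, we write $t\restriction l$ for its initial segment that is a stem of length $l$.

Conditions in $\mathbb P$ are pairs $(s,\vec F)$, where $s$ is a stem of some length $l$ and $\vec F\in\prod_{n>l}\mathcal F_n$. If we use this notation with a sequence $\vec F$ that has terms of index at most $l$, then those terms are to be ignored. Let $t=\la r_0,x_1,\dots,x_m,r_m\ra$. We put $(t,\vec H)\leq(s,\vec F)$ when:
\begin{enumerate}
\item $m\geq l$ and $t\restriction l\leq s$.
\item For $l<n\leq m$, $x_n\in\dom F_n$ and $r_n\leq F_n(x_n)$.
\item For $n>m$, $H_n\leq F_n$.
\end{enumerate}
We put $(t,\vec H)\leq^*(s,\vec F)$ if moreover $m=l$ and $t\leq^*s$.

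The forcing $\mathbb P$ is weakly $\mu$-closed and has size at most $\beta^{+\omega+1}$. There are $\beta^{+\omega}$ stems, and conditions with the same stem are compatible. So $\mathbb S\times\mathbb P$ is $\beta^{+\omega+1}$-c.c.\ whenever $|\mathbb S|\leq\beta$. By fineness, the generic sequence $\la x_n:n\geq1\ra$ has union $\beta^{+\omega}$. Thus $\sup_n\kappa_n=\beta$, and $|\beta^{+\omega}|=|\beta|$ in the extension.

\begin{lemma}\label{diagonal}
Suppose $(s,\vec F^s)$ is a condition for each stem $s$. Then there is $\vec F\in\prod_{n\geq1}\mathcal F_n$ such that whenever $s$ has length less than $n$ and $s\prec x\in\dom F_n$, we have $x\in\dom F^s_n$ and $F_n(x)\leq^*F^s_n(x)$. Consequently, every extension of $(s,\vec F)$ is compatible with $(s,\vec F^s)$.
\end{lemma}

\begin{proof}
Fix $n$. There are at most $\beta^{+n}$ stems of length less than $n$, so some $F\in\mathcal F_n$ satisfies $[F]_{U_n}\leq^*[F^s_n]_{U_n}$ for all of them. Suppose that in $M_n$, $t$ is a stem of $j_n(\mathbb P)$ of length less than $n$, and $t\prec j_n[\beta^{+n}]$. The points of $t$ are subsets of $j_n[\beta^{+n}]$ of size less than $\beta$, and its other entries are in $V_\beta$. So $t=j_n(s)$ for some stem $s$. By \L o\'s's Theorem, the restriction of $F$ to some set in $U_n$ serves as $F_n$. The last assertion follows, since each new point $x$ of an extension of $(s,\vec F)$ satisfies $s\prec x$.
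\end{proof}

\begin{lemma}\label{prikry}
$\mathbb P$ is of Prikry type.
\end{lemma}

\begin{proof}
Fix a sentence $\varphi$, and let $\psi$ range over $\{\varphi,\neg\varphi\}$. Write $s\Vdash^*\psi$ if some condition with stem $s$ forces $\psi$. This property passes to stronger stems of the same length, and no stem has it for both values of $\psi$. By Lemma \ref{diagonal}, there is $\vec F^0$ such that $(s,\vec F^0)\Vdash\psi$ whenever $s\Vdash^*\psi$.

We first show:
\begin{equation}\label{dense}
\text{if }\{t:t\Vdash^*\psi\}\text{ is dense below } s\text{ in the product (\ref{stems}), then } s\Vdash^*\psi.
\end{equation}
Let $l$ be the length of $s$. There is a club of $\delta<\beta$ such that each $t\leq s$ with last entry in $V_\delta$ has an extension $t'\Vdash^*\psi$ with last entry in $V_\delta$. Obtain $\vec F'$ from $\vec F^0$ by restricting $F^0_{l+1}$ to those $x$ for which $\kappa_x$ is in this club. Suppose $(u,\vec H)\leq(s,\vec F')$ and $u$ has length greater than $l$. Replacing $t=u\restriction l$ by such a $t'$ gives a condition below both $(u,\vec H)$ and $(t',\vec F^0)$. Hence $(s,\vec F')\Vdash\psi$, which proves (\ref{dense}).

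Now let $s$ have length $n-1$, and let $s\prec x\in X_n$. Put
\[O^\psi_{s,x}=\{r\in\mathbb R_n(\kappa_x):s^\frown\la x,r\ra\Vdash^*\psi\}.\]
Let $D_{s,x}$ be the set of those $r$ that either belong to $O^\varphi_{s,x}\cup O^{\neg\varphi}_{s,x}$, or have no extension in this union. If $r$ decides, for both $\psi$, whether the generic filter for $\mathbb R_n(\kappa_x)$ meets $O^\psi_{s,x}$, then $r\in D_{s,x}$ by (\ref{dense}). Since $\mathbb R_n(\kappa_x)$ is of Prikry type, $D_{s,x}$ is $\leq^*$-dense.

By the choice of $K_n$, there is $F^s_n\in\mathcal F_n$ such that $s\prec x$ and $F^s_n(x)\in D_{s,x}$ for all $x\in\dom F^s_n$. Shrinking the domain, we may assume that for each $\psi$, the truth of ``$F^s_n(x)\in O^\psi_{s,x}$'' does not depend on $x$. Choose the later terms of $\vec F^s$ arbitrarily, and let $\vec F$, coordinatewise below $\vec F^0$, be as in Lemma \ref{diagonal}. Then for $s$ of length $n-1$,
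\begin{equation}\label{stepdown}
\text{if } s\prec x\in\dom F_n,\ r\leq F_n(x),\text{ and } s^\frown\la x,r\ra\Vdash^*\psi,\text{ then } s\Vdash^*\psi.
\end{equation}
Indeed, $r\leq F^s_n(x)\in D_{s,x}$ and $r\in O^\psi_{s,x}$, so $F^s_n(x)\in O^\psi_{s,x}$. Therefore $(s^\frown\la y,F_n(y)\ra,\vec F)$ forces $\psi$ whenever $s\prec y\in\dom F_n$. These conditions are predense below $(s,\vec F)$.

Finally, let $(s,\vec H)$ be any condition, with $s$ of length $l$. We may assume $H_n\leq F_n$ for all $n>l$. By (\ref{dense}) and the Prikry property of (\ref{stems}), there is $s^*\leq^*s$ such that for each $\psi$, if some $t\leq s^*$ of length $l$ satisfies $t\Vdash^*\psi$, then $s^*\Vdash^*\psi$. Take an extension of $(s^*,\vec H)$ forcing some $\psi$, and let $u$ be its stem. Repeated use of (\ref{stepdown}) gives $u\restriction l\Vdash^*\psi$. So $s^*\Vdash^*\psi$, and $(s^*,\vec H)$ decides $\varphi$.
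\end{proof}

\begin{corollary}\label{factor}
Below a condition whose stem has length $l\geq1$, $\mathbb P$ is isomorphic to a cone in a product
\[\prod_{i<l}\bigl(\mathbb B_i\times\col(\sigma_i,{<}\kappa_{i+1})\bigr)\times\mathbb T,\]
where $\mathbb T$ is weakly $\kappa_l^+$-closed and of Prikry type.
\end{corollary}

\begin{proof}
Let $\mathbb T$ consist of the parts from $r_l$ onward of the extensions of the given condition. Splitting a condition at $r_l$ respects both orders, and the weak closure of $\mathbb T$ holds coordinatewise. If a condition in a product decides a sentence about one factor, then its component in that factor already does. So $\mathbb T$ is of Prikry type by Lemma \ref{prikry}.
\end{proof}

The next lemma takes the place of the iterated ultrapower arguments of \cite{EH21}. It depends only on counting stems, so it is insensitive to the choice of the forcings $\mathbb B_n(\delta)$.

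\begin{lemma}\label{preserve}
Suppose $\rho<\beta$, $(\beta^{+\omega+1},\beta^{+\omega})\chang(\rho^+,\rho)$, and $|\mathbb S|\leq\beta$. Let $G\subseteq\mathbb S\times\mathbb P$ be generic. In $V[G]$, for every $f:[\beta^{+\omega+1}]^{<\omega}\to\beta$, there is $Y\subseteq\beta^{+\omega+1}$ of order type $(\rho^+)^V$ such that $f$ takes at most $|\rho|$ values on $[Y]^{<\omega}$.
\end{lemma}

\begin{proof}
Let $\dot f$ be a name for $f$. In $V$, for $l<\omega$ and finite $a\subseteq\beta^{+\omega+1}$, let $h_l(a)$ be the set of triples $(z,s,\xi)$ such that $z\in\mathbb S$, $s$ is a stem of length $l$, $\xi<\beta$, and for some $\vec F$, $(z,(s,\vec F))\Vdash\dot f(a)=\xi$. By GCH, $h_l$ takes at most $\beta^{+l+1}$ values. So there is $Y\in V$ of order type $\rho^+$ such that each $h_l$ takes at most $\rho$ values on $[Y]^{<\omega}$.

In $V[G]$, choose for each $a$ a condition in $G$ deciding $\dot f(a)$, and let $l(a)$ be the length of its stem. It suffices to show that if $l(a)=l(b)=l$ and $h_l(a)=h_l(b)$, then $f(a)=f(b)$. Let $(z,(u,\vec H))$ extend the two chosen conditions. Then $u\restriction l$ extends both of their stems. So both $(z,u\restriction l,f(a))$ and $(z,u\restriction l,f(b))$ belong to $h_l(a)$. Since conditions with the same stem are compatible, $f(a)=f(b)$.
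\end{proof}

\section{Singular Global Chang's Conjecture on countable intervals}\label{section:model}

We can now prove the consistency result.

\begin{theorem}\label{positive}
Assume $\mathrm{GCH}$, and suppose $\kappa$ is $\kappa^{+\omega+1}$-supercompact. For every countable ordinal $\alpha$, there is a forcing extension in which
\[(\aleph_{\gamma+1},\aleph_\gamma)\chang(\aleph_{\gamma'+1},\aleph_{\gamma'})\]
whenever $\gamma'<\gamma\leq\alpha$, $\gamma$ is a limit ordinal, and $\gamma'$ is zero or a limit ordinal. That is, $\mathrm{SGCC}$ holds up to $\aleph_\alpha$.
\end{theorem}

The plan is to start with a set $A$ of large cardinals such that Chang's Conjecture holds between any two of the pairs $(\beta^{+\omega+1},\beta^{+\omega})$ for $\beta\in A$. We then arrange that each uncountable limit cardinal up to $\aleph_\alpha$ is some $\beta\in A$, and that its successor is the former $\beta^{+\omega+1}$. The set $A$ is provided by the following special case of the first lemma in \cite[Section 3]{EH21}, which builds on \cite{EH18}.

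\begin{fact}[Eskew--Hayut]\label{homogeneous}
Suppose $\kappa^{+\omega}$ is a strong limit cardinal, $j:V\to M$ witnesses that $\kappa$ is $\kappa^{+\omega+1}$-supercompact, and $\mathcal U$ is the normal measure on $\kappa$ derived from $j$. Then there is $A\in\mathcal U$ such that $(\beta^{+\omega+1},\beta^{+\omega})\chang(\delta^{+\omega+1},\delta^{+\omega})$ for all $\delta<\beta$ in $A$.
\end{fact}

Assume the hypotheses of the theorem, and fix such $\mathcal U$ and $A$. The measures on the sets $\p_\kappa(\kappa^{+n})$ belong to $M$, so we may assume that every $\beta\in A$ is $\beta^{+n}$-supercompact for all $n<\omega$. For $\eta<\omega_1$, define recursively
\[A_\eta=\{\beta\in A: A_\zeta\cap\beta\text{ is unbounded in }\beta\text{ for all }\zeta<\eta\}.\]
Since $\mathcal U$ is countably complete and contains all clubs, each $A_\eta$ is in $\mathcal U$.

\begin{definition}
An ordinal $\beta\in A$ is \emph{good} in a generic extension $W$ if the following hold in $W$:
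\begin{enumerate}
\item $\beta$ is a cardinal, and its successor is $(\beta^{+\omega+1})^V$.
\item For all $\delta\in A\cap\beta$ and $f:[(\beta^{+\omega+1})^V]^{<\omega}\to\beta$, there is $Y\subseteq(\beta^{+\omega+1})^V$ of order type $(\delta^{+\omega+1})^V$ such that $f$ takes at most $|(\delta^{+\omega})^V|$ values on $[Y]^{<\omega}$.
\end{enumerate}
\end{definition}

Note that $\beta$ remains good in any further extension that adds no subsets of $\beta^{+\omega+1}$.

\begin{lemma}\label{induction}
Suppose $1\leq\eta<\omega_1$, $\beta\in A_\eta$, and $\mu<\beta$ is an infinite successor cardinal. Then there is a weakly $\mu$-closed forcing $\mathbb P(\eta,\mu,\beta)$ of Prikry type, of size at most $\beta^{+\omega+1}$ and rank below the least inaccessible above $\beta$, with the following property. For every $\mathbb S$ of size less than $\mu$, $\mathbb S\times\mathbb P(\eta,\mu,\beta)$ forces that:
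\begin{enumerate}
\item $\mu$ and $\beta$ are cardinals, and the cardinals in $[\mu,\beta)$ have order type $\omega^\eta$.
\item Every limit cardinal in $(\mu,\beta]$ belongs to $A$ and is good.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\eta$. Choose a nondecreasing sequence $\la\eta_n:n\geq1\ra$ with $\sup_n(\eta_n+1)=\eta$. Let $\delta\in(\mu,\beta)$ be inaccessible. If $\eta_n=0$, let $\mathbb B_n(\delta)$ be trivial and $\sigma_n(\delta)=\delta^{+n+1}$. Otherwise, let $\beta_n(\delta)<\beta$ be the least element of $A_{\eta_n}$ above $\delta$, and put
\[\mathbb B_n(\delta)=\mathbb P(\eta_n,\delta^{+n+1},\beta_n(\delta)),\qquad\sigma_n(\delta)=\beta_n(\delta)^{+\omega+2}.\]
Let $\mathbb P(\eta,\mu,\beta)$ be the forcing of Section \ref{section:forcing} built from these choices. Only (1) and (2) remain to be checked.

Let $W$ be an extension by $\mathbb S\times\mathbb P(\eta,\mu,\beta)$, and let $\kappa_n,\mathbb B_n,\sigma_n$ be determined by the generic sequence. Fix $n<\omega$. By Corollary \ref{factor}, applied to a condition of length $n+1$, $W$ is a generic extension by
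\[\mathbb S_n\times\mathbb B_n\times\col(\sigma_n,{<}\kappa_{n+1})\times\mathbb T,\]
where $\mathbb S_0=\mathbb S$, $|\mathbb S_n|\leq\kappa_n$ for $n\geq1$, and $\mathbb T$ is weakly $\kappa_{n+1}^+$-closed and of Prikry type. We have $|\mathbb S_n\times\mathbb B_n|<\sigma_n$, and the product of the first three factors is $\kappa_{n+1}$-c.c.\ and of size $\kappa_{n+1}$. By Lemma \ref{product}, $\mathbb T$ adds no subsets of $\kappa_{n+1}$ to the extension by these three factors, and every bounded subset of $\sigma_n$ in $W$ lies in the extension $W_n$ by $\mathbb S_n\times\mathbb B_n$. Since $\sigma_n$ is a successor cardinal, it follows that $\sigma_n$ and $\kappa_{n+1}$ are consecutive cardinals of $W$. In particular, so are $\mu$ and $\kappa_1$.

Now let $n\geq1$. By Lemma \ref{product} again, $\kappa_n^{+1},\dots,\kappa_n^{+n+1}$ are cardinals in $W_n$, and hence in $W$. If $\eta_n=0$, then $W$ has exactly $n+2$ cardinals in $[\kappa_n,\kappa_{n+1})$, all of them successors.

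If $\eta_n>0$, let $\beta_n=\beta_n(\kappa_n)$, and apply the induction hypothesis to $\mathbb S_n\times\mathbb B_n$. The models $W_n$ and $W$ have the same subsets of $\beta_n^{+\omega+1}$. So in $W$, the cardinals in $[\kappa_n^{+n+1},\beta_n)$ have order type $\omega^{\eta_n}$, and all limit cardinals in $(\kappa_n^{+n+1},\beta_n]$ are good members of $A$. The cardinals of $W$ in $[\beta_n,\kappa_{n+1})$ are $\beta_n$, $\beta_n^{+\omega+1}$ and $\sigma_n$. Thus the cardinals of $W$ in $[\kappa_n,\kappa_{n+1})$ have order type $\omega^{\eta_n}+3$, and the limit cardinals among them are good members of $A$.

Summing over $n$, we see that $\beta=\sup_n\kappa_n$ is a cardinal of $W$ and that (1) holds. We have also shown (2) for limit cardinals below $\beta$. The successor of $\beta$ in $W$ is $\beta^{+\omega+1}$, by the chain condition and the collapse of $\beta^{+\omega}$. So $\beta$ is good by Fact \ref{homogeneous} and Lemma \ref{preserve}.
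\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Take a countable $\eta\geq1$ with $\omega^\eta\geq\alpha$, and take $\beta\in A_\eta$. Let $\delta_0=\min A$, and let $W$ be an extension by
\[\col(\omega,\delta_0^{+\omega})\times\mathbb P(\eta,\delta_0^{+\omega+1},\beta).\]
By Lemma \ref{induction}, in $W$ we have $\aleph_1=(\delta_0^{+\omega+1})^V$ and $\aleph_{\omega^\eta}=\beta$.

Work in $W$, and let $\gamma'<\gamma$ be as in the statement. Then $\aleph_\gamma$ is a good member of $A$. Let $\delta=\delta_0$ if $\gamma'=0$, and $\delta=\aleph_{\gamma'}$ otherwise. In either case $\delta\in A\cap\aleph_\gamma$, $|(\delta^{+\omega})^V|=\aleph_{\gamma'}$, and $(\delta^{+\omega+1})^V=\aleph_{\gamma'+1}$. By Fact \ref{forms}, the goodness of $\aleph_\gamma$ gives $(\aleph_{\gamma+1},\aleph_\gamma)\chang(\aleph_{\gamma'+1},\aleph_{\gamma'})$.
\end{proof}

\section{Open Problems}\label{section:open}

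The model of Theorem \ref{positive} depends on $\alpha$, since the recursion in Lemma \ref{induction} uses a cofinal $\omega$-sequence at every stage. On the other side, the hypothesis $2^\theta\leq\rho$ prevents us from applying Theorem \ref{negative} to $(\aleph_{\omega_1+1},\aleph_{\omega_1})\chang(\aleph_2,\aleph_1)$. So a gap remains between Theorem \ref{positive} and Corollary \ref{refutation}.

\begin{question}
Can $\mathrm{SGCC}$ hold for all cardinals below $\aleph_{\omega_1}$? Can it hold up to and including $\aleph_{\omega_1}$?
\end{question}

The following question from \cite{EH21} is also left open. By Theorem \ref{negative}, in a model giving a positive answer, $(\lambda^+,\lambda)\chang(\rho^+,\rho)$ must fail for all singular strong limit cardinals $\rho<\lambda$ of the same uncountable cofinality.

\begin{question}
Is the restriction of $\mathrm{SGCC}$ to cardinals of cofinality $\omega$ consistent?
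\end{question}

\end{document}
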